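\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\title{Norms of two-weighted summation operators on a product of trees:
universality and non-existence of criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}
\begin{document}
\maketitle

\section{Introduction}

We study two-weighted summation operators on a product of two trees and
rectangular Hardy operators in dimension $n\ge 4$. We show that for
$p\ge q$ the problem of estimating their norms contains the same problem
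for every non-negative matrix. We then prove that the two kinds of
criteria known in one parameter, testing conditions and explicit formulas,
do not extend to several parameters.

For the Hardy operator on a half-axis or on $\Z_+$, the order of the norm
from $L_p$ to $L_q$ is known for arbitrary weights; see Muckenhoupt
\cite{muck}, Bradley \cite{brad}, Maz'ya and Rozin \cite{mazya}, and
Bennett \cite{ben}. Criteria on a tree are due to Evans, Harris and Pick
\cite{ehp}, to Arcozzi, Rochberg and Sawyer \cite{ars} and, for $q<p$, to
Cascante, Ortega and Verbitsky \cite{cov}. Vasil'eva \cite{vas} found
simpler estimates for special weights. In particular, she proved that for
$p\ge q$ an operator on a regular tree, with weights depending only on the
level, has the same norm as a one-dimensional Hardy operator.

Much less is known in several parameters. Sawyer \cite{saw85} solved the
two-weight problem for the rectangular Hardy operator in the plane for
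$p\le q$. Finding a criterion in higher dimensions is a long-standing
problem; see \cite{kp,su}. On a product of trees there is a criterion when
$p=q=2$ and the inner weight is a product of functions of one variable. It
was proved for two trees in \cite{ampvz}, for three in \cite{mpvz}, and
for any number by Paparizos and Psaromiligkos \cite{pp}. Mozolyako,
Psaromiligkos and Volberg \cite{mpv} showed that for general weights this
criterion fails, and so does one-sided testing on all sets. The authors of
\cite{mpvz} doubt that the general problem has any simple answer.

The situation is similar for the classical operators of harmonic analysis.
Testing conditions solve the two-weight problem for the maximal function
\cite{saw82}, for fractional integrals \cite{saw88} and, when $p=q=2$, for
the Hilbert transform \cite{lssu,lacey}. For two-parameter operators such
results require additional assumptions on the weights; see \cite{jaw,sw}.

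The symbols $\underset{p,q}{\lesssim}$ and $\underset{p}{\asymp}$ denote
one-sided and two-sided estimates whose constants depend only on the
indicated parameters. Weights are non-negative and may vanish. For a matrix
$A$ we denote by $\|A\|_{p,q}$ its norm from $l_p$ to $l_q$.

The vertex set ${\bf V}({\cal A})$ of a rooted tree ${\cal A}$ is ordered
so that the root is its least element. For a product
${\cal A}={\cal A}_1\times{\cal A}_2$ of trees we set
${\bf V}({\cal A})={\bf V}({\cal A}_1)\times{\bf V}({\cal A}_2)$, with the
coordinatewise order. In both cases
$$
S_{u,w,{\cal A}}f(\xi)=w(\xi)\sum_{\xi'\le\xi}u(\xi')f(\xi'),
$$
and $\mathfrak S^{p,q}_{{\cal A},u,w}$ is the norm of this operator from
$l_p$ to $l_q$. The binary tree of height $m$ is denoted by ${\cal B}_m$.
The rectangular Hardy operator is
$$
H_nf(x)=\int_0^{x_1}\dots\int_0^{x_n}f(y)\,dy,\qquad x\in\R_+^n.
$$
For an operator $T$ we write $T_{u,w}f=wT(uf)$, and $\|T_{u,w}\|$ is the
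norm from $L_p$ to $L_q$. Given disjoint sets $X_i$, $Y_j$ and numbers
$w_i,\,u_j\ge0$, we consider the weights
\begin{equation}\label{step}
u=\sum_j u_j\chi_{Y_j},\qquad w=\sum_i w_i\chi_{X_i}.
\end{equation}

We now state the results.

\begin{Trm}\label{t_univ}
Let $K=(K_{ij})$ be a finite matrix with entries in $\Z_+$. There are
$m,\,N\in\N$ and disjoint $N$-element sets $X_i$, $Y_j$ of vertices of
${\cal A}={\cal B}_m\times{\cal B}_m$ such that
$$
\mathfrak S^{p,q}_{{\cal A},u,w}
=N^{\frac1q-\frac1p}\,\|(w_iK_{ij}u_j)\|_{p,q}
$$
for all $1\le q\le p\le\infty$ and all weights {\rm(\ref{step})}. The same
identity holds for $\|(H_n)_{u,w}\|$, $n\ge4$, where each of the sets
$X_i$, $Y_j$ is a union of $N$ unit cubes.
\end{Trm}

Any finite non-negative matrix agrees, entry by entry and up to a factor
$1+\varepsilon$, with a multiple of an integer matrix. So a two-weight
criterion for ${\cal B}_m\times{\cal B}_m$ or for $H_4$ would give, by
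substitution, a two-weight criterion for every non-negative matrix.

The same phenomenon occurs in the plane. Consider the product fractional
integral, with kernel $|x_1-y_1|^{-\beta_1}|x_2-y_2|^{-\beta_2}$,
$0<\beta_1,\beta_2<1$; the double Hilbert transform, with kernel
$(x_1-y_1)^{-1}(x_2-y_2)^{-1}$; and the strong maximal function
$$
Mf(x)=\sup_{R\ni x}\frac1{|R|}\int_R|f(y)|\,dy,
$$
where $R$ runs over rectangles with sides parallel to the axes.

\begin{Trm}\label{t_plane}
Let $T$ be one of these three operators, let $1\le q\le p\le\infty$,
$\varepsilon>0$, and let $K$ be as in Theorem~{\rm\ref{t_univ}}. There are
disjoint finite unions of squares $X_i$, $Y_j\subset\R^2$ and a number
$\kappa>0$ such that for all weights {\rm(\ref{step})}
$$
\bigl|\,\kappa\|T_{u,w}\|-\|(w_iK_{ij}u_j)\|_{p,q}\,\bigr|
\le\varepsilon\,\|(w_iu_j)\|_{p,q}.
$$
\end{Trm}

Next we turn to testing conditions. Let $T$ be any operator from
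Theorem~\ref{t_univ} or~\ref{t_plane}. For the maximal function and the
double Hilbert transform, let $T^+$ be the operator with the majorizing
kernel $|x_1-y_1|^{-1}|x_2-y_2|^{-1}$. In the other cases let $T^+=T$. Put
$S=T^+_{u,w}$, $f_E=u^{p'-1}\chi_E$, and $\frac1r=\frac1q-\frac1p$, where
$1<q\le p<\infty$. Define
$$
\TT=\sup\Bigl\|\Bigl(\frac{\|Sf_{E_s}\|_q}{\|f_{E_s}\|_p}\Bigr)_s\Bigr\|_{l_r}.
$$
The supremum is over all families of disjoint measurable sets with
$0<\|f_{E_s}\|_p<\infty$. For $p=q$ this is Sawyer's testing constant with
{\it arbitrary} sets in place of rectangles or open sets. For $q<p$ it is
an analogue of the sequential testing constant of \cite{hhl}. For $p=q$ we
also allow the test to be iterated:
$$
\Psi f=\bigl(S^*(Sf)^{p-1}\bigr)^{p'-1},\qquad
\TT_k=\sup_E\Bigl(\frac{\|\Psi^kf_E\|_p}{\|f_E\|_p}\Bigr)^{\frac1{kp'}}.
$$
The dual constants $\TT^*$, $\TT_k^*$ are obtained by replacing
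$(S,p,q,u)$ with $(S^*,q',p',w)$. None of these constants exceeds $\|S\|$.
For $p=q$, the finiteness of $\TT^*$ is equivalent to the weak type
inequality, that is, to the capacitary condition.

\begin{Trm}\label{t_test}
Let $1<q\le p<\infty$, $C>0$, $k\in\N$, and let $T$ be any operator from
Theorem~{\rm\ref{t_univ}} or~{\rm\ref{t_plane}}. There are weights of the
form {\rm(\ref{step})} such that $\|T_{u,w}\|>C(\TT+\TT^*)$ and, if $p=q$,
also $\|T_{u,w}\|>C(\TT_l+\TT_l^*)$ for $1\le l\le k$.
\end{Trm}

\begin{Cor}\label{cor}
Let $1<q\le p<\infty$. For the product of two infinite binary trees, for
$H_n$ with $n\ge4$, and for each operator of Theorem~{\rm\ref{t_plane}},
there are weights such that $\TT+\TT^*<\infty$ but $T_{u,w}$ is unbounded.
In the first two cases, for $p=q$, all $\TT_k$ and $\TT_k^*$ can be made
finite as well.
\end{Cor}

In particular, Sawyer's condition
$\int M(\sigma\chi_E)^p\,\omega\,dx\le C\int_E\sigma\,dx$ does not imply
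the two-weight inequality for the strong maximal function, even when it is
assumed for all measurable sets $E$.

A criterion need not be a testing condition; it might be any explicit
expression in the weights. On a single tree we have the following model
\cite{ars}.

\begin{trma}\label{t_ars}
Let ${\cal A}$ be a finite tree, $1<p<\infty$, and
$\mu(\xi)=\sum_{\xi'\ge\xi}w^p(\xi')$. Then, with $0/0=0$,
$$
\mathfrak S^{p,p}_{{\cal A},u,w}\underset{p}{\asymp}
\max_\xi\Bigl(\frac1{\mu(\xi)}
\sum_{\xi'\ge\xi}u^{p'}(\xi')\mu^{p'}(\xi')\Bigr)^{1/p'}.
$$
\end{trma}

We define {\it formulas} on a product of two finite trees. Variables
$\xi,\xi',\dots$ range over ${\bf V}({\cal A}_1)$, and variables
$\eta,\eta',\dots$ range over ${\bf V}({\cal A}_2)$. The basic formulas are
$u(\xi,\eta)$, $w(\xi,\eta)$, and the indicators of the relations
$\xi\le\xi'$ and $\eta\le\eta'$. New formulas are obtained in two ways: by
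applying an {\it arbitrary} function $\R^s\to\R$ to $s$ formulas, or by
taking a sum or a maximum over one variable. The {\it depth} of a formula
is the largest number of nested sums and maxima in it. A formula without
free variables is {\it closed}.

Conditions of Muckenhoupt, Maz'ya--Rozin and Wolff type, testing on
rectangles, and all their finite iterations are closed formulas. So is the
criterion of \cite{ampvz}.

\begin{Trm}\label{t_form}
Let $k\in\N$ and $d\ge2$ be integers. There are a product ${\cal A}$ of two
finite trees and two pairs of weights $(u^1,w^1)$, $(u^2,w^2)$ with values
in $\{0,1\}$ such that every closed formula of depth at most $k$ has the
same value on both pairs, while for all $1<p<\infty$
$$
\mathfrak S^{p,p}_{{\cal A},u^1,w^1}\ge d,\qquad
\mathfrak S^{p,p}_{{\cal A},u^2,w^2}\le d^{1/p}+d^{1/p'}.
$$
Hence, for each $p\in(1,\infty)$, no closed formula is equivalent to
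$\mathfrak S^{p,p}_{{\cal A},u,w}$ with constants independent of the trees
and the weights.
\end{Trm}

Thus Theorem~\ref{t_ars} has no analogue for two trees, which confirms the
doubt expressed in \cite{mpvz}. The trees in Theorem~\ref{t_form} have
large degrees, and we do not claim this theorem for $H_n$. The cases $p<q$
and $n=3$ are not treated here.

All four theorems rest on Lemma~\ref{l_cover}, which places a covering
graph of any finite bipartite graph in a product of two trees. Incidence
graphs of points and rectangles with large degrees and without $4$-cycles
were constructed earlier in \cite{bcstt,tz}; see also \cite{dav} for box
graphs of large girth. Our construction splits a letter into two summands,
as in the one-time pad. Lemma~\ref{l_model} is a form of the symmetrization
used in \cite{vas}. In \S\ref{s_form} we use Hanf's locality argument and
the method of bijections from finite model theory; see
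\cite{fsv,hlnw,lib}.

\section{The norm of a weighted summation operator on a product of trees:
case $p\ge q$}

Let $G$ be a finite abelian group and let $m\ge2$. Let ${\cal A}_1$ and
${\cal A}_2$ be two copies of the tree of words of length at most $m$ in
the alphabet $G$; a word precedes its extensions. Words in ${\cal A}_1$ are
written as $(a_1,\dots,a_j)$. In ${\cal A}_2$ the letters are numbered
backwards: $(b_m,b_{m-1},\dots,b_j)$.

Let ${\cal G}$ be a finite bipartite graph. We call the vertices of one
part {\it sources} and those of the other part {\it sinks}. A {\it code}
for ${\cal G}$ assigns to each source $y$ a pair
$(c(y),\ell(y))\in\{1,\dots,m\}\times G$ and to each sink $x$ a vector
$h(x)\in G^m$. We require that both assignments be injective and that
\begin{equation}\label{code}
x\text{ is adjacent to }y\quad\Longleftrightarrow\quad h_{c(y)}(x)=\ell(y).
\end{equation}
For a source $y$ with $c(y)=j$ and for a sink $x$ we set
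\begin{align*}
F_y&=\{((a_1,\dots,a_j),(b_m,\dots,b_j)):\ a_j+b_j=\ell(y)\},\\
F_x&=\{((a_1,\dots,a_m),(b_m,\dots,b_1)):\ a_l+b_l=h_l(x),\ 1\le l\le m\}.
\end{align*}

\begin{Lem}\label{l_cover}
The sets $F_x,\,F_y\subset{\bf V}({\cal A}_1\times{\cal A}_2)$ are
disjoint, and each has $({\rm card}\,G)^m$ elements. If $x$ and $y$ are
adjacent, then the order relation is a perfect matching between $F_y$ and
$F_x$. Otherwise no element of $F_y$ precedes an element of $F_x$.
\end{Lem}
\begin{proof}
An element of $F_y$ has $m+1$ letters subject to one equation. An element
of $F_x$ has $2m$ letters subject to $m$ equations. This gives the
cardinalities. Disjointness follows from the injectivity of the code and
from $m+1<2m$.

Let $j=c(y)$. An element of $F_x$ has exactly one predecessor whose words
have lengths $j$ and $m+1-j$. This predecessor lies in $F_y$ if and only if
$h_j(x)=\ell(y)$. Suppose that this equality holds. An element of $F_y$
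contains exactly one of the letters $a_l$, $b_l$ for each $l\ne j$, and the
equation $a_l+b_l=h_l(x)$ determines the other. So it has exactly one
extension in $F_x$. It remains to use (\ref{code}).
\end{proof}

\begin{Sta}\label{p_reg}
For any matrix $K$ as in Theorem~{\rm\ref{t_univ}} there are disjoint sets
$X_i,\,Y_j\subset{\bf V}({\cal B}_m\times{\cal B}_m)$ of equal cardinality
$N$ with the following properties.
\begin{enumerate}
\item Each vertex of $X_i$ has exactly $K_{ij}$ predecessors in $Y_j$, and
each vertex of $Y_j$ precedes exactly $K_{ij}$ vertices of $X_i$.
\item The vertices of $X_i$ are pairs of words of length $m$. The vertices
of $Y_j$ are pairs of words of total length $m+1$.
\end{enumerate}
\end{Sta}
\begin{proof}
Take an integer $R>\max K_{ij}$. Let ${\cal G}$ have sinks $(i,s)$ and
sources $(j,t)$, where $s,\,t\in\Z/R\Z$. Join them if $s-t$ is one of the
$K_{ij}$ residues $0,\dots,K_{ij}-1$. Number all vertices of ${\cal G}$ by
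$1,\dots,m$ and take $G=\Z/2\Z$. For a source $y$, let $c(y)$ be its number
and let $\ell(y)=1$. For a sink $x$, let $h_l(x)=1$ exactly when $l$ is the
number of $x$ or of a neighbour of $x$. This is a code. By
Lemma~\ref{l_cover}, the sets $X_i=\bigcup_sF_{(i,s)}$ and
$Y_j=\bigcup_tF_{(j,t)}$ have the required properties, with $N=2^mR$.
\end{proof}

Now let $X_i$, $Y_j$ be arbitrary probability spaces, and let $X$ and $Y$
be the disjoint unions of the $X_i$ and of the $Y_j$. An operator
$P:L_1(Y_j)\to L_1(X_i)$ is {\it bistochastic} if it is positive, preserves
integrals, and $P1=1$. Such an operator is a contraction in $L_s$ for all
$1\le s\le\infty$, and its adjoint is bistochastic. A {\it model} of a
non-negative matrix $A$ is an operator of the form
$$
Sf|_{X_i}=\sum_jA_{ij}P_{ij}(f|_{Y_j}),\qquad P_{ij}\text{ bistochastic}.
$$
Then $S^*$ is a model of the transposed matrix.

\begin{Lem}\label{l_model}
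Let $S$ be a model of $A$ and let $1\le q\le p\le\infty$. Then
\begin{equation}\label{fibre}
\|Sf\|_{L_q(X_i)}\le\sum_jA_{ij}\|f\|_{L_p(Y_j)},
\end{equation}
and $\|S\|_{L_p(Y)\to L_q(X)}=\|A\|_{p,q}$.
\end{Lem}
\begin{proof}
We have $\|P_{ij}f\|_{L_q(X_i)}\le\|P_{ij}f\|_{L_p(X_i)}
\le\|f\|_{L_p(Y_j)}$. This gives (\ref{fibre}) and $\|S\|\le\|A\|_{p,q}$.
On functions that are constant on each $Y_j$, the operator $S$ acts as $A$.
This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_univ}]
Take the sets from Proposition~\ref{p_reg} and divide the counting measure
by $N$. For $K_{ij}>0$ the operator
$$
P_{ij}f(\xi)=K_{ij}^{-1}\sum_{\xi'\in Y_j,\ \xi'\le\xi}f(\xi'),
\qquad\xi\in X_i,
$$
is bistochastic. Hence $S_{u,w,{\cal A}}$, restricted to the supports of
the weights, is a model of $(w_iK_{ij}u_j)$. Apply Lemma~\ref{l_model}. The
return to the counting measure gives the factor $N^{1/q-1/p}$.

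A binary word of length $j$ corresponds to a dyadic segment
$[\alpha,\beta]\subset[0,2^m]$ of length $2^{m-j}$. The map that sends the
word to $(\alpha,2^m-\beta)$ is an order embedding of ${\cal B}_m$ in
$\Z_+^2$. Taking it in both factors and appending zeros, we get an order
embedding $\xi\mapsto z(\xi)$ of ${\cal A}$ in $\Z_+^n$. Replace each
$\xi'\in Y_j$ by the cube $2z(\xi')+(0,1)^n$, and each $\xi\in X_i$ by the
cube $2z(\xi)+(1,2)^n$. A point of the first cube is coordinatewise less
than a point of the second if and only if $\xi'\le\xi$. So $H_n$ first
averages over the cubes and then acts as the summation operator. We again
obtain a model of $(w_iK_{ij}u_j)$.
\end{proof}

\begin{Rem}\rm
Proposition~\ref{p_reg} has no analogue in $\Z_+^3$. For $x,\,y\in\Z^3$ the
relation $y\le x$ is equivalent to $\sum_s4^{y_s-x_s}<4$, so it is an
incidence relation between points and half-spaces in $\R^3$. Such incidence
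graphs have bounded average degree if they have no $4$-cycles \cite{ch}.
Hence property~1 cannot hold when $K$ is the incidence matrix of a
projective plane of large order.
\end{Rem}

\section{Operators with product kernels on the plane}

\begin{Lem}\label{l_plane}
Let $T$, $K$, $\varepsilon$ be as in Theorem~{\rm\ref{t_plane}}. There are
disjoint finite unions of squares $X_i$, $Y_j$ of equal area and a number
$\kappa_0>0$ with the following property. If the Lebesgue measure on these
sets is normalized, then for some model $S_0$ of $K$ and all $f\ge0$
supported in $Y$ we have
$$
|\kappa_0Tf-S_0f|\le\varepsilon\|f\|_{L_1(Y)},\qquad
|\kappa_0T^+f-S_0f|\le\varepsilon\|f\|_{L_1(Y)}\qquad\text{on }X.
$$
\end{Lem}
\begin{proof}
Apply Proposition~\ref{p_reg} to the transpose of $K$. We get sets
$\tilde Y_j$ of pairs of words of length $m$ ({\it long} pairs), and sets
$\tilde X_i$ of pairs of total length $m+1$ ({\it short} pairs).

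Let $\theta>0$ be small. To a word $(\epsilon_1,\dots,\epsilon_m)$ of a
long pair and to a word $(\epsilon_1',\dots,\epsilon_j')$ of a short pair
we assign the numbers
$$
t=\sum_{l=1}^m\epsilon_l\theta^l,\qquad
t'=\sum_{l=1}^j\epsilon'_l\theta^l-\theta^{j+1/2}.
$$
Here the letters are $0$ or $1$ and are listed in the order of reading. Let
$\theta\to0$. If the first word extends the second, then
$t-t'=\theta^{j+1/2}(1+o(1))$. Otherwise $|t-t'|\ge\theta^j(1+o(1))$.

We use this rule in the $s$-th coordinate, $s=1,2$, with $\theta$ replaced
by $\theta^{1/\beta_s}$. For the maximal function and the double Hilbert
transform we put $\beta_1=\beta_2=1$. A long pair $\eta$ gives a point
$y(\eta)\in\R^2$, and a short pair $\xi$ gives a point $x(\xi)$. For small
$\theta$ all these points are distinct. Since the lengths in a short pair
add up to $m+1$,
$$
\theta^{m+2}\,|x_1(\xi)-y_1(\eta)|^{-\beta_1}|x_2(\xi)-y_2(\eta)|^{-\beta_2}
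=\begin{cases}1+o(1),&\xi\le\eta,\\ o(1)&\text{otherwise}.\end{cases}
$$
In the first case both differences $y_s(\eta)-x_s(\xi)$ are positive.

Replace the points by squares $Q_\xi$, $Q_\eta$ centred at them, with side
$\delta=\delta(\theta)$ so small that all these relations persist. Let
$X_i$ and $Y_j$ be the unions of the squares that come from $\tilde X_i$
and $\tilde Y_j$. Put $\kappa_0=\theta^{m+2}\delta^{-2}$ and
$$
S_0f(x)=\sum_{\eta\ge\xi}\delta^{-2}\int_{Q_\eta}f(y)\,dy,\qquad x\in Q_\xi.
$$
By Proposition~\ref{p_reg}, $S_0$ is a model of $K$. For small $\theta$ the
lemma follows for $T^+$ and for both integral operators.

For the maximal function we have $Mf\le T^+f$, because a rectangle
containing $x$ and $y$ has area at least $|x_1-y_1||x_2-y_2|$. On the other
hand, let the words of $\xi$ have lengths $j$ and $m+1-j$. Then $Q_\xi$ and
all $Q_\eta$ with $\eta\ge\xi$ lie in one rectangle with sides
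$\theta^{j+1/2}(1+o(1))$ and $\theta^{m+3/2-j}(1+o(1))$. Hence
$\kappa_0Mf\ge(1-o(1))S_0f$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_plane}]
By Lemma~\ref{l_plane}, $\kappa_0|T_{u,w}f|$ is at most the value at $|f|$
of a model of $(w_iK_{ij}u_j)$ plus $\varepsilon$ times the value at $|f|$
of a model of $(w_iu_j)$. Lemma~\ref{l_model} gives the upper estimate. For
the lower estimate apply Lemma~\ref{l_plane} to non-negative functions that
are constant on each $Y_j$. The normalization of the measure is absorbed in
$\kappa$.
\end{proof}

\section{Testing conditions: case $p\ge q$}

We need two standard facts. First, the complete bipartite graph with $d$
vertices in each part has finite covering graphs of arbitrarily large
girth, since free groups are residually finite. Second, if $A$ is a
submatrix of the adjacency matrix of a forest with degrees at most $d$,
then
\begin{equation}\label{forest}
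\|A\|_{s,s}\le d^{1/s}+d^{1/s'},\qquad 1<s<\infty.
\end{equation}
Indeed, choose a root in each component. The adjacency operator is the sum
of the operator $f\mapsto f(\text{direct predecessor})$, whose norm is at
most $d^{1/s}$, and of its transpose.

Let $\Gamma=(\Gamma_{ij})_{i,j=1}^\nu$ be the adjacency matrix between the
two parts of a $d$-regular bipartite graph. In the next two lemmas $S$ is
an arbitrary model of $\Gamma$. The test functions are formed with the
weights (\ref{step}), where
\begin{equation}\label{lac}
u_j=\Lambda^{-j},\qquad w_i=\Lambda^{-i},\qquad\Lambda\in\N.
\end{equation}
We set $\gamma=\max\{1/q,\,1/p'\}<1$. Testing on a constant shows that
\begin{equation}\label{big}
\|S\|\ge d\,\nu^{1/r}.
\end{equation}

\begin{Lem}\label{l_one}
If $\Lambda\ge\Lambda_0(p,q)$, then
$\TT+\TT^*\underset{p,q}{\lesssim}d^\gamma\nu^{1/r}$.
\end{Lem}
\begin{proof}
Put $c_j=u_j^{p'-1}$ and take $\Lambda$ so large that $c_{j+1}\le c_j/2$.
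Let $0\le\varphi_j\le1$ and $t_j=\sum_{l\ge j}c_l\varphi_l$. Then
$t_j\le2c_j$, so $t_j^q-t_{j+1}^q\le q(2c_j)^{q-1}c_j\varphi_j$. Summation
gives
$$
\Bigl(\sum_jc_j\varphi_j\Bigr)^q\le q2^{q-1}\sum_jc_j^q\varphi_j.
$$
Let $e_j$ be the measure of $E\cap Y_j$. Apply the last inequality on $X_i$
with $\varphi_j=\Gamma_{ij}P_{ij}\chi_E$, integrate, and sum over $i$. By
H\"older's inequality,
$$
\|Sf_E\|_q^q\underset{q}{\lesssim}d\sum_jc_j^qe_j
\le d\,\|f_E\|_p^q\Bigl(\sum_je_j\Bigr)^{q/r}.
$$
Disjoint subsets of $Y$ have total measure at most $\nu$. Hence
$\TT\underset{q}{\lesssim}d^{1/q}\nu^{1/r}$. The same argument for $S^*$
gives $\TT^*\underset{p}{\lesssim}d^{1/p'}\nu^{1/r}$.
\end{proof}

\begin{Lem}\label{l_iter}
Let $p=q$ and let the girth of the graph exceed $4k+1$. If
$\Lambda\ge\Lambda_0(p,k,\Gamma)$, then $\TT_k\le3d^\gamma$ and
$\TT_k^*\le3d^\gamma$.
\end{Lem}
\begin{proof}
By symmetry it suffices to estimate $\TT_k$. In this proof $C$ depends only
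on $p$, $k$, $\Gamma$. By $o(1)$ we denote a number, or a function whose
norm, tends to zero as $\Lambda\to\infty$, uniformly in the set $E$ and in
the model.

Put $S_t=S$, $p_t=p$ for even $t$, and $S_t=S^*$, $p_t=p'$ for odd $t$. For
$g\ge0$ set $g^{(0)}=g$ and $g^{(t+1)}=(S_tg^{(t)})^{p_t-1}$. Then
$g^{(2k)}=\Psi^kg$ and
\begin{equation}\label{half}
(g^{(t+1)})^{p_{t+1}}=(S_tg^{(t)})^{p_t}.
\end{equation}
Write $f=f_E/\|f_E\|_p$ as $f=\sum_jf_j$, where
$f_j=c_j\chi_{E\cap Y_j}$. If $e_j$ is the measure of $E\cap Y_j$, then
$\sum_jc_j^pe_j=1$. Also $c_{j+1}/c_j=o(1)$.

{\it Step 1: one summand.} The function $f_j^{(t)}$ is supported in the
sets that correspond to vertices at distance at most $t$ from $j$. The ball
of radius $2k$ about $j$ is a tree. By (\ref{fibre}), (\ref{forest}) and
(\ref{half}), for $t<2k$,
$$
\|f_j^{(t+1)}\|_{p_{t+1}}^{p_{t+1}}
\le(2d^\gamma)^{p_t}\|f_j^{(t)}\|_{p_t}^{p_t}.
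$$
Since $p+p'=pp'$, this gives
\begin{equation}\label{single}
\|\Psi^kf_j\|_p\le(2d^\gamma)^{kp'}\|f_j\|_p.
\end{equation}

{\it Step 2: different summands are almost disjoint.} Let
$D_j=(f_j^{(t)})^{p_t}$, where $t\le2k$. The operators $S$ and $S^*$ have
norm at most $d$ in every $L_s$, $1\le s\le\infty$. Use this with
$s=\infty$ and with $s=\gamma p_t\ge1$. By (\ref{half}) and induction on
$t$,
$$
\|D_j\|_\infty\le Cc_j^p,\qquad\int D_j^\gamma\le Cc_j^{p\gamma}e_j.
$$
Therefore, for $j<l$,
\begin{equation}\label{disj}
\int\min\{D_j,D_l\}\le\|D_l\|_\infty^{1-\gamma}\int D_j^\gamma
\le C(c_l/c_j)^{p(1-\gamma)}c_j^pe_j=o(1).
\end{equation}

{\it Step 3: superposition.} We show by induction on $t\le2k$ that
\begin{equation}\label{super}
f^{(t)}=\sum_jf_j^{(t)}+o(1)\ \text{ in }L_{p_t},\qquad
\|f^{(t)}\|_{p_t}^{p_t}=\sum_j\|f_j^{(t)}\|_{p_t}^{p_t}+o(1).
\end{equation}
This is clear for $t=0$. Suppose that it holds for $t$, and put
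$g_j=S_tf_j^{(t)}$. Let $\tilde g_j=g_j$ at the points where $j$ is the
least index with $g_j=\max_lg_l$, and let $\tilde g_j=0$ elsewhere. By
(\ref{half}) and (\ref{disj}), $g_j=\tilde g_j+o(1)$ in $L_{p_t}$. The
functions $\tilde g_j$ have disjoint supports. The map
$g\mapsto g^{p_t-1}$ from $L_{p_t}$ to $L_{p_{t+1}}$ is uniformly
continuous on bounded sets of non-negative functions. Hence
$$
f^{(t+1)}=\sum_j\tilde g_j^{\,p_t-1}+o(1),\qquad
\tilde g_j^{\,p_t-1}=f_j^{(t+1)}+o(1).
$$
This proves (\ref{super}) for $t+1$.

From (\ref{single}) and (\ref{super}) we obtain
$\|\Psi^kf\|_p\le(2d^\gamma)^{kp'}+o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_test}]
The ratio of the norm to any testing constant does not change if the
operator or the measure is multiplied by a constant. So we may use the
normalizations of \S\S2 and 3.

Choose a large $d$, then a graph of girth greater than $4k+1$, and then
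$\Lambda$ so that Lemmas \ref{l_one} and \ref{l_iter} apply, the latter
with every $l\le k$ in place of $k$. Put
$K_{ij}=\Gamma_{ij}\Lambda^{i+j}$ and take the weights (\ref{lac}). Then
$(w_iK_{ij}u_j)=\Gamma$.

For the product of trees and for $H_n$, the operator $T_{u,w}$ constructed
in \S2 is a model of $\Gamma$. By (\ref{big}) and the two lemmas, its norm
exceeds each testing constant by a factor
$\underset{p,q}{\gtrsim}d^{1-\gamma}$. This factor is as large as we wish.

For the operators in the plane we use Lemma~\ref{l_plane}. The operator
$\kappa_0T^+_{u,w}$ differs from a model of $\Gamma$ by an operator of norm
at most $\varepsilon\nu^2$ from $L_p$ to $L_q$. So its constants $\TT$,
$\TT^*$ differ from those of the model by a quantity that tends to zero
with $\varepsilon$. The same holds for $\TT_l$, $\TT_l^*$, by the uniform
continuity of the power maps. Finally,
$\kappa_0\|T_{u,w}\|\ge d\nu^{1/r}-\varepsilon\nu^2$. Since the two lemmas
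are uniform over all models, it remains to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each $s\in\N$ take an example from Theorem~\ref{t_test} and multiply
$w$ by a constant. We may thus assume that its norm is at least $s$, that
$\TT+\TT^*\le2^{-s}$ and, if $p=q$, that $\TT_l+\TT_l^*\le1$ for $l\le s$.

In the product of infinite trees, place the examples above vertices
$(\xi_s,\xi_s)$, where the $\xi_s$ are pairwise incomparable. In $\R^n_+$,
place the $s$-th example in the set $2^s<x_1<2^{s+1}$,
$2^{-s-1}<x_2<2^{-s}$. This is done by a dilation and a translation, after
which $w$ is normalized as above. In both cases the resulting operator is
the direct sum of the examples, so it is unbounded. Its constant $\TT$ is
at most the sum of the constants of the summands. Its constant $\TT_k$ is
at most their supremum, which is finite. The same holds for the dual
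constants.

In the plane, translate the examples along the diagonal so far apart that
the part of $T^+_{u,w}$ connecting the $s$-th and the $s'$-th example has
norm at most $2^{-s-s'}$. These parts add at most $1$ to $\TT$ and to
$\TT^*$.
\end{proof}

\section{Criteria given by a formula: case $p=q$}\label{s_form}

We first construct two graphs that look alike locally but have different
norms. We then show that formulas do not distinguish their coverings from
Lemma~\ref{l_cover}.

In this section each source has one of the colours $1,\dots,d$, and each
sink has colour $0$. Isomorphisms preserve colours. The $\rho$-neighbourhood
of a set of vertices $W$ is the subgraph induced on the vertices at distance
at most $\rho$ from $W$. Let ${\cal G}_1$, ${\cal G}_2$ be graphs on the
same coloured vertex set $V$. An injection $\phi:W\to V$ is
{\it $\rho$-admissible} if it extends to an isomorphism of the
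$\rho$-neighbourhood of $W$ in ${\cal G}_1$ onto the $\rho$-neighbourhood
of $\phi(W)$ in ${\cal G}_2$. Such a map is also admissible for all smaller
radii.

\begin{Lem}\label{l_pair}
For any integers $d,\,\rho_*\ge2$ there are finite bipartite graphs
${\cal G}_1$, ${\cal G}_2$ on the same coloured vertex set $V$ such that
\begin{enumerate}
\item both graphs have degrees at most $d$ and no $4$-cycles, and each sink
has exactly one neighbour of each colour $1,\dots,d$;
\item ${\cal G}_1$ has a $d$-regular component, and ${\cal G}_2$ is a
forest;
\item for each $z\in V$ the identity map of $\{z\}$ is $\rho_*$-admissible.
\end{enumerate}
\end{Lem}
\begin{proof}
Give the $d$ sources of the complete bipartite graph different colours. Let
${\cal G}$ be a finite covering graph of girth greater than $2\rho_*+1$,
and let ${\cal T}$ be the universal covering tree. Both inherit the
colours. For each edge $e=xy$ of ${\cal G}$, where $x$ is the sink, take a
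separate copy of a ball of radius $2\rho_*+1$ about a sink of ${\cal T}$.
All its leaves are sources. Denote its centre by $x_e$, and let $y_e$ be
the neighbour of $x_e$ that has the colour of $y$.

Let ${\cal G}_1$ be the disjoint union of ${\cal G}$ and all these balls.
To obtain ${\cal G}_2$, replace the edges $xy$, $x_ey_e$ by $xy_e$, $x_ey$
for every $e$. Each component of ${\cal G}_2$ consists of one vertex of
${\cal G}$ with $d$ trees attached to it. Properties 1 and 2 follow.

Let $U$ be the set of endpoints of the replaced edges. The distance from a
vertex $z$ to $U$ is the same in both graphs. In both graphs the distance
from $U$ to the leaves is at least $2\rho_*$. If the distance from $z$ to
$U$ is less than $\rho_*$, then both $\rho_*$-neighbourhoods of $z$ are
isomorphic to the ball in ${\cal T}$ about a vertex of the same colour.
Otherwise they contain no changed edge, since in a bipartite graph two
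adjacent vertices cannot both be at distance $\rho_*$ from $z$. In this
case the two neighbourhoods coincide.
\end{proof}

The next lemma is Hanf's argument; we include its short proof.

\begin{Lem}\label{l_hanf}
Let ${\cal G}_1$, ${\cal G}_2$ be as in Lemma~{\rm\ref{l_pair}}, let
$1\le\rho\le\rho_*$, and let $\phi:W\to V$ be $4\rho$-admissible. There is
a bijection $z\mapsto z'$ of $V$ such that, for every $z$, the map $\phi$
together with $z\mapsto z'$ is $\rho$-admissible.
\end{Lem}
\begin{proof}
Extend $\phi$ to an isomorphism of the $(3\rho+1)$-neighbourhoods. If the
distance from $z$ to $W$ is at most $2\rho+1$, let $z'$ be the image of $z$
under this isomorphism. This choice is admissible, and it preserves the
isomorphism type of the ball of radius $\rho$ with marked centre. By
property 3, the remaining vertices in the two graphs have the same number
of balls of each type. Match them by type. Their balls neither meet nor are
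adjacent to the $\rho$-neighbourhoods of $W$ and $\phi(W)$, so the
isomorphisms can be combined.
\end{proof}

Fix $k$ and $d$. Put
$$
R_t=3^t,\qquad\rho_0=1,\qquad\rho_{t+1}=4^{R_t}\rho_t,\qquad\rho_*=\rho_{kd},
$$
and take the graphs from Lemma~\ref{l_pair}. Let $G$ be the group of all
subsets of $V$ with the operation $\sd$ of symmetric difference. For
strings $\bar a=(a_1,\dots,a_s)$ and $\bar a'=(a'_1,\dots,a'_s)$ of
elements of $G$ we write $\bar a\sim_t\bar a'$ if there is a
$\rho_t$-admissible map $\phi:W\to V$ such that each pair of indices $i,l$
is either {\it near}:
$$
a_i\sd a_l\subset W,\qquad a'_i\sd a'_l=\phi(a_i\sd a_l),
$$
or {\it far}:
$$
{\rm card}\,\bigl((a_i\sd a_l)\setminus W\bigr)>R_t,\qquad
{\rm card}\,\bigl((a'_i\sd a'_l)\setminus\phi(W)\bigr)>R_t.
$$
Clearly, $\sim_{t+1}$ implies $\sim_t$. The empty strings are related for
all $t$, with $W=\varnothing$.

\begin{Lem}\label{l_game}
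Let $t<kd$ and $\bar a\sim_{t+1}\bar a'$. There is a bijection
$a\mapsto a'$ of $G$ such that $(\bar a,a)\sim_t(\bar a',a')$ for every
$a\in G$.
\end{Lem}
\begin{proof}
Let $\phi:W\to V$ be the map from the definition of $\sim_{t+1}$. We first
construct a bijection $D\mapsto D'$ between the subsets of $V\setminus W$
and of $V\setminus\phi(W)$ with at most $R_t$ elements. It will have the
property that $\phi$ extends to a $\rho_t$-admissible map $\phi_D$ of
$W\cup D$ onto $\phi(W)\cup D'$.

Let $l\le R_t$. Applying Lemma~\ref{l_hanf} $l$ times, we get a bijection
of $V^l$ that extends $\phi$ in a $\rho_t$-admissible way on each
$l$-tuple. It maps the tuples of distinct vertices outside $W$ onto the
tuples of distinct vertices outside $\phi(W)$. Classify the $l$-element
sets $D$ by the isomorphism type of the $\rho_t$-neighbourhood of $W\cup D$,
with each vertex of $W$ labelled and with $D$ marked as a set. Classify the
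sets $D'$ in the same way. The bijection of tuples preserves these classes,
and each set corresponds to $l!$ tuples. So each class has equally many
members on both sides, and the required bijection exists.

Nearness is an equivalence relation on the indices. Choose one index $i$ in
each class and put
\begin{align*}
O_i&=\{a\in G:\ {\rm card}\,((a\sd a_i)\setminus W)\le R_t\},\\
O'_i&=\{a'\in G:\ {\rm card}\,((a'\sd a'_i)\setminus\phi(W))\le R_t\}.
\end{align*}
Since $R_{t+1}=3R_t$, the sets $O_i$ are disjoint, and so are the sets
$O'_i$. For $a\in O_i$ write $a\sd a_i=W_0\cup D$, where $W_0\subset W$ and
$D\cap W=\varnothing$, and define
$$
a'=a'_i\sd\bigl(\phi(W_0)\cup D'\bigr).
$$
This is a bijection of $O_i$ onto $O_i'$. We check the relation $\sim_t$
with the map $\phi_D$. Near pairs remain near, and the new index is near to
all indices in the class of $i$. For an old far pair, more than $3R_t-R_t$
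elements of the difference remain outside $W\cup D$. For an index $l$ in
another class we have
$$
(a\sd a_l)\setminus(W\cup D)=(a_i\sd a_l)\setminus(W\cup D),
$$
so the new index is far from $l$. The same estimates hold for the primed
strings.

The complements of $\bigcup O_i$ and $\bigcup O_i'$ in $G$ have the same
cardinality. Match them arbitrarily and keep the map $\phi$. Then the new
index is far from all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_form}]
Let ${\cal A}={\cal A}_1\times{\cal A}_2$ be the product of the trees of
words over $G$, with $m=d$. For $s=1,2$ define a code for ${\cal G}_s$ as
follows. For a source $y$, let $c(y)$ be its colour and let
$\ell(y)=\{y\}$. For a sink $x$, let $h_j(x)=\{y_j\}$, where $y_j$ is the
neighbour of $x$ of colour $j$. The map $h$ is injective because there are
no $4$-cycles. Let $u^s$ be the indicator of $\bigcup_yF_y$, and let $w^s$
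be the indicator of $\bigcup_xF_x$.

By Lemmas \ref{l_cover} and \ref{l_model},
$\mathfrak S^{p,p}_{{\cal A},u^s,w^s}$ equals the $l_p$-norm of the
adjacency matrix between the two parts of ${\cal G}_s$. For $s=1$ it is at
least $d$, because of the regular component. For $s=2$ it is at most
$d^{1/p}+d^{1/p'}$, by (\ref{forest}).

Call two lists of words {\it $t$-related} if corresponding words have equal
lengths and the strings of all their letters are related by $\sim_t$. We
prove the following claim by induction on the construction of a formula.

\smallskip
{\it If a formula has depth at most $s\le k$, and two lists of values of
its free variables are $sd$-related, then its value on the first list with
the weights $(u^1,w^1)$ equals its value on the second list with the
weights $(u^2,w^2)$.}
\smallskip

Consider the basic formulas. The relation $\sim_0$ preserves equalities
between letters, and hence the order relations between words. Since
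$R_0=1$, it also has the following property: the difference of two letters
is a singleton $\{y\}$ if and only if $y\in W$ and the difference of the
corresponding primed letters is $\{\phi(y)\}$. Every singleton difference
of primed letters arises in this way. The map $\phi$ preserves colours, so
the values of $u^1$ and $u^2$ agree. Since $\phi$ is $1$-admissible,
vertices $y_1,\dots,y_d\in W$ have a common neighbour in ${\cal G}_1$ if
and only if their images have one in ${\cal G}_2$. So the values of $w^1$
and $w^2$ agree.

Applying a function to several formulas clearly preserves the claim.
Finally, consider a sum or a maximum over a variable. For each length
$l\le d$ apply Lemma~\ref{l_game} $l$ times. We obtain a bijection of the
set of words of length $l$ such that the extended lists are
$(s-1)d$-related. By the induction hypothesis, corresponding terms of the
two sums, or of the two maxima, are equal. The claim is proved.

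Applied to the empty lists, the claim shows that every closed formula of
depth at most $k$ has the same value on both pairs of weights. The last
assertion of the theorem follows because $d/(d^{1/p}+d^{1/p'})\to\infty$ as
$d\to\infty$.
\end{proof}

\end{document}
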